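\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}{Lemma}[section]
 \newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
 \newtheorem{rem}{Remark}[section]
\newcommand{\mcal}{\mathcal}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\setlength{\baselineskip}{15pt}

\title[A conjecture of Embrechts and Goldie]{An elementary counterexample to a conjecture of Embrechts and Goldie}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract}. Watanabe proved that a convolution root of a convolution equivalent distribution need not be convolution equivalent. We give a short, self-contained proof of this theorem and of its analogue for locally subexponential distributions. The counterexample comes from a quadratic convolution equation, which yields the tails of all its higher powers by a two-term recurrence.}

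\section{Introduction and main results}

Throughout, a distribution is a probability measure on $\R$, and $\R_+:=[0,\infty)$. The unit mass at $x$ is written $\delta_x$. For a distribution $\rho$, the symbol $\rho^{n*}$ means its $n$-fold convolution, with $\rho^{0*}:=\delta_0$, and we put
$$\bar\rho(x):=\rho((x,\infty)),\qquad \widehat\rho(s):=\int_{\R}e^{sx}\rho(dx).$$
We write $f(x)\sim g(x)$ when $f(x)/g(x)\to1$ as $x\to\infty$.

\begin{defn} Let $\gamma\ge0$ and let $\rho$ be a distribution.

(i) $\rho\in\mcal L(\gamma)$ means that $\bar\rho$ never vanishes and $\bar\rho(x+t)\sim e^{-\gamma t}\bar\rho(x)$ for each real $t$.

(ii) $\rho\in\mcal M(\gamma)$ means that $\widehat\rho(\gamma)<\infty$.

(iii) $\rho\in\mcal S(\gamma)$ means that $\rho\in\mcal L(\gamma)\cap\mcal M(\gamma)$ and $\overline{\rho^{2*}}(x)\sim2\widehat\rho(\gamma)\bar\rho(x)$.
\end{defn}

\begin{defn} Let $\Delta=(0,c]$, where $c>0$, and let $\rho$ be a distribution.

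(i) $\rho\in\mcal L_\Delta$ means that $\rho(x+\Delta)>0$ for all large $x$ and $\rho(x+t+\Delta)\sim\rho(x+\Delta)$ for each real $t$.

(ii) $\rho\in\mcal S_\Delta$ means that $\rho\in\mcal L_\Delta$ and $\rho^{2*}(x+\Delta)\sim2\rho(x+\Delta)$.

(iii) $\mcal L_{loc}$ and $\mcal S_{loc}$ are the intersections over all $c>0$ of the classes $\mcal L_\Delta$ and $\mcal S_\Delta$, respectively.
\end{defn}

\begin{defn}
A class of distributions is {\it closed under convolution roots} if it contains $\mu$ whenever it contains one of the powers $\mu^{n*}$, $n\ge1$.
\end{defn}

The {\it convolution equivalent} class $\mcal S(\gamma)$ originates with Chover et al.\ \cite{cnw}. For $\mcal S_\Delta$ and the {\it locally subexponential} class $\mcal S_{loc}$, see Asmussen et al.\ \cite{afk} and Watanabe and Yamamuro \cite{wy10}. For distributions on $\R_+$, Embrechts et al.\ \cite{egv} established the root closure of $\mcal S(0)$. Embrechts and Goldie \cite{eg80,eg82} then conjectured the same property for $\mcal L(\gamma)$, $\gamma\ge0$, and for $\mcal S(\gamma)$, $\gamma>0$. The first conjecture was refuted by Shimura and Watanabe \cite{shw}; further examples are due to Xu et al.\ \cite{xfw,xwcy}. The second was refuted by Watanabe \cite{w15,w19}, who also identified the obstruction (Theorem 1.3 of \cite{w15}).

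\vspace{1ex}

{\bf Theorem A} {\it Let $\gamma>0$. If $\mu\notin\mcal S(\gamma)$ has a convolution power in $\mcal S(\gamma)$, then $\widehat\mu(\gamma+iz)=0$ for some real $z$.}

\vspace{1ex}

Our purpose is to give a simpler proof of Watanabe's non-closure theorem and its corollary (Theorem 1.1 and Corollary 1.1 of \cite{w15}). Theorem A is quoted only for orientation; the sufficient conditions for closure in \cite{w15} are neither used nor reproved. We state the theorem in the stronger form, covering all powers at once, that Remark 1.3 of \cite{w2h} records for the example of \cite{w19}.

\begin{thm}
For every $\gamma>0$, there is an absolutely continuous distribution $\mu$ on $\R_+$ such that $\mu\notin\mcal L(\gamma)$ and $\mu^{n*}\in\mcal S(\gamma)$ for all $n\ge2$. In particular, $\mcal S(\gamma)$ is not closed under convolution roots.
\end{thm}

\begin{cor}
Let $\gamma>0$ and $\Delta=(0,c]$ with $c>0$. None of the classes $\mcal S_{loc}$, $\mcal S_\Delta$, $\mcal L(\gamma)\cap\mcal M(\gamma)$, $\mcal L_{loc}$, and $\mcal L_\Delta$ is closed under convolution roots.
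\end{cor}

The proof in \cite{w15} starts from a tail with a sinusoidal factor, tuned so that the Fourier--Laplace transform has a zero. It splits the convolution integral, estimates the middle part, and takes a double limit along sequences converging modulo $2\pi$. Membership of $\mcal S(\gamma)$ is then obtained from theorems of Foss et al.\ \cite{fkz} and Kl\"uppelberg \cite{kl}. In our proof, one exact identity, (3.2) below, replaces all of these steps. It expresses $\nu*\nu$ linearly in $\nu$, with compactly supported coefficients, so two unbounded distributions never have to be convolved in an estimate. The only tools are the binomial series, Stirling's formula, and dominated convergence.

The mechanism of a periodic oscillation that disappears upon convolution is Watanabe's. Passing from heavy-tailed densities to $\mcal S(\gamma)$ by an exponential tilt is a standard device; see \cite{kl,wy10}. Non-closure under roots is also known for subexponential densities \cite{wy17}, by an example whose root lies in $\mcal S_{loc}$, and for lattice convolution equivalent distributions \cite{w22}. We have not been able to consult the text of \cite{w22}, and so cannot compare its example with the lattice distribution in Remark 3.1.

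Sect.\ 2 contains two elementary lemmas. The example is constructed, and both results are proved, in Sect.\ 3.

\section{Preliminaries}

For $a\in\R$, let $\mcal D(a)$ be the set of finite signed measures $g(x)dx$ on $\R$ with $g$ a bounded Borel function and
$$\lim_{x\to\infty}x^{3/2}g(x)=a.$$
This condition is linear: if $\rho\in\mcal D(a)$ and $\rho'\in\mcal D(a')$, then $s\rho+s'\rho'\in\mcal D(sa+s'a')$ for real $s$ and $s'$.

\begin{lem} Let $\rho\in\mcal D(a)$.

(i) If $\kappa$ is a distribution with compact support, then $\kappa*\rho\in\mcal D(a)$.

(ii) For $\gamma>0$ and $c>0$, as $x\to\infty$,
$$x^{3/2}e^{\gamma x}\int_x^\infty e^{-\gamma y}\rho(dy)\to\frac a\gamma
\qquad\mbox{and}\qquad x^{3/2}\rho((x,x+c])\to ac.$$
\end{lem}

{\it Proof } Let $g$ be the density in the definition of $\mcal D(a)$, and let $r>0$. The quantity
$$x^{3/2}g(x+t)=\Big(\frac{x}{x+t}\Big)^{3/2}(x+t)^{3/2}g(x+t)$$
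is bounded for $x\ge2r$, $t\ge-r$, and tends to $a$ as $x\to\infty$ for each $t$. By dominated convergence,
$$x^{3/2}\int g(x+t)\,m(dt)\to a\,m(\R)$$
for every finite measure $m$ on $[-r,\infty)$. For (i), take $m$ to be the reflection of $\kappa$. For (ii), take $e^{-\gamma t}dt$ on $\R_+$ and $dt$ on $[0,c]$. \qed

\medskip

Next, put
$$p_k:=\frac1{(2k-1)4^k}\binom{2k}{k}\quad(k\ge1),\qquad \tau:=\sum_{k=1}^\infty p_k\delta_{2k}.$$
This is the law of the first return time of the simple symmetric random walk, and the following facts are classical; see Chapters III and XI of Feller \cite{fe}.

\begin{lem}
The measure $\tau$ is a distribution, $p_k\sim(4\pi)^{-1/2}k^{-3/2}$ as $k\to\infty$, and
\begin{equation}
\tau*\tau=2\tau-\delta_2.
\end{equation}
\end{lem}

{\it Proof } The asymptotic relation is Stirling's formula. By the binomial series, the generating function of $\tau$ is $P(z)=1-\sqrt{1-z^2}$ for $0\le z\le1$. Hence $P(1)=1$ and $P(z)^2=2P(z)-z^2$, which is (2.1). \qed

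\section{Proofs of Theorem 1.1 and its corollary}

Let $u$, $v$, and $w$ be the uniform distributions on $[0,1]$, $[0,2]$, and $[1,2]$, respectively. Thus $w=u*\delta_1$ and $v=\frac12u*(\delta_0+\delta_1)$. Define
$$\nu:=\tfrac12\,u*(\delta_1+\tau)=\tfrac12(w+u*\tau).$$
The density of $\nu$ is $1/2$ on $(1,2)$, is $p_k/2$ on $(2k,2k+1)$ for $k\ge1$, and is zero elsewhere. In particular,
\begin{equation}
\nu((2k+1,2k+2])=0\qquad(k\ge1).
\end{equation}

\begin{lem} We have
\begin{equation}
\nu^{2*}=v*(2\nu-w).
\end{equation}
\end{lem}

{\it Proof } By (2.1),
$$(\delta_1+\tau)^{2*}=\delta_2+2\delta_1*\tau+2\tau-\delta_2=2(\delta_0+\delta_1)*\tau.$$
Therefore $\nu^{2*}=\frac12u*u*(\delta_0+\delta_1)*\tau=v*u*\tau$, and $u*\tau=2\nu-w$. \qed

\begin{lem}
Let $a:=(8\pi)^{-1/2}$. Then $\nu^{n*}\in\mcal D(na)$ for every $n\ge2$.
\end{lem}

{\it Proof } Put $\sigma_n:=v*\nu^{n*}$ for $n\ge0$. Clearly $\sigma_0=v\in\mcal D(0)$. The density of $v*\tau$ is $p_k/2$ on $[2k,2k+2)$, so $v*\tau\in\mcal D(2a)$ by Lemma 2.2. Hence, by (i) of Lemma 2.1,
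$$\sigma_1=\tfrac12\,w*v+\tfrac12\,u*(v*\tau)\in\mcal D(a).$$
Now let $n\ge1$, and suppose that $\sigma_{n-1}\in\mcal D((n-1)a)$ and $\sigma_n\in\mcal D(na)$. Convolving (3.2) with $\nu^{(n-1)*}$ and using (i) of Lemma 2.1, we get
$$\nu^{(n+1)*}=2\sigma_n-w*\sigma_{n-1}\in\mcal D\big(2na-(n-1)a\big)=\mcal D((n+1)a).$$
By the same lemma, $\sigma_{n+1}=v*\nu^{(n+1)*}\in\mcal D((n+1)a)$, which completes the induction. \qed

\medskip

{\it Proof of Theorem 1.1 } Let $\gamma>0$ and $b:=1/\widehat\nu(-\gamma)$. Define an absolutely continuous distribution on $\R_+$ by
$$\mu(dx):=be^{-\gamma x}\nu(dx).$$
By (3.1), $\bar\mu(2k+2)/\bar\mu(2k+1)=1$ for all $k\ge1$. As $e^{-\gamma}\ne1$, it follows that $\mu\notin\mcal L(\gamma)$.

Let $n\ge2$. Since $\mu^{n*}(dx)=b^ne^{-\gamma x}\nu^{n*}(dx)$, we have $\widehat{\mu^{n*}}(\gamma)=b^n<\infty$. Moreover, Lemma 3.2 and (ii) of Lemma 2.1 give
\begin{equation}
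\overline{\mu^{n*}}(x)\sim \frac{nab^n}{\gamma}\,x^{-3/2}e^{-\gamma x}.
\end{equation}
Thus $\mu^{n*}\in\mcal L(\gamma)$. Comparing (3.3) for $2n$ with (3.3) for $n$, we obtain
$$\overline{\mu^{(2n)*}}(x)\sim2b^n\,\overline{\mu^{n*}}(x)=2\widehat{\mu^{n*}}(\gamma)\,\overline{\mu^{n*}}(x).$$
Hence $\mu^{n*}\in\mcal S(\gamma)$. \qed

\medskip

{\it Proof of Corollary 1.1 } For $\mcal L(\gamma)\cap\mcal M(\gamma)$, use the distribution $\mu$ of Theorem 1.1. For the other four classes, let $\nu_c$ be the image of $\nu$ under $x\mapsto cx$. By Lemma 3.2 and (ii) of Lemma 2.1, for all $n\ge2$ and $h>0$,
$$\nu_c^{n*}((x,x+h])=\nu^{n*}\big((x/c,(x+h)/c]\big)\sim nah\,c^{1/2}x^{-3/2}.$$
The cases $n=2$ and $n=4$ show that $\nu_c^{2*}\in\mcal S_{loc}$. On the other hand, (3.1) gives $\nu_c((2k+1)c+\Delta)=0$ for all $k\ge1$, so $\nu_c\notin\mcal L_\Delta$. Each of the four classes contains $\mcal S_{loc}$ and is contained in $\mcal L_\Delta$. Therefore each contains $\nu_c^{2*}$ but not $\nu_c$. \qed

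\begin{rem}
The example rests on the lattice distribution $\frac12(\delta_1+\tau)$. It has no mass at the odd integers beyond $1$, whereas its convolution square has the same mass $p_k/2$ at $2k$ and at $2k+1$. The factor $u$ serves only to spread these masses over intervals. Since $\frac12(\delta_1+\tau)$ gives mass $1/2$ to each parity, its characteristic function vanishes at $\pi$. Thus $\widehat\mu(\gamma+i\pi)=0$, in agreement with Theorem A.
\end{rem}

\end{document}
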